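# Quantum Bayesian Networks: Entanglement without Broadcast Nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a quantum Bayesian network, a hidden node may pass the system it receives on to two separated observers. Such broadcasting exposes entanglement that no ordinary Bell test detects. If all devices are assumed to obey quantum theory, it exposes every entangled state [SP25].

We prove that this equivalence fails when the devices are only assumed not to signal. In every sufficiently large dimension there are entangled Werner states that can be replaced by a classical source in all networks where one side is broadcast to two receivers. A single classical source serves for all channels, all measurements and all finite numbers of settings and outcomes, and the other side may be processed in any way. The proof combines a nonlinear local decoder for quadratic forms with a Lipschitz form of the no-cloning principle.

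## 1 Introduction

Quantum Bayesian networks [HLP14] explain correlations among observed variables by hidden causes that may be quantum systems. Di Guardia, Ehrhard and Faggian [DEF26] give them a compositional semantics, in which each sub-network denotes a *quantum factor*. A single node can then be studied against all the contexts that might surround it. The basic question about a quantum node is Bell's: *could a classical node have done the same job?*

For a source that feeds two measurements, Werner and Barrett showed that the answer can be yes even when the source is entangled [Wer89, Bar02]. In this paper we answer the question when a further hidden node stands between the source and the measurements.

**Example 1 (Alice, Bob & Charlie: the broadcast set-up).** A source prepares a bipartite state $\rho$. One half goes to Charlie. The other half enters a channel $\mathcal E$, whose two outputs go to Alice and Bob. They choose settings $x,y$ and obtain outcomes $a,b$.

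```
                 ρ
               ↙   ↘
              ℰ     Charlie
            ↙   ↘
       x → a     b ← y
```

Charlie may measure his half, or broadcast it in turn. This is the scenario of Bowles, Hirsch and Cavalcanti [BHC21].

**Classical sources.** The node $\mathcal E$ can create entanglement by itself, so a Bell violation between Alice and Bob says nothing about $\rho$. To test the source, one replaces only the source by a classical variable. Depending on that variable, the broadcasting node may then hand Alice and Bob any no-signalling box. The state is *broadcast nonlocal* if some experiment has no such explanation [BHC21]. Like Bell's definition, this one does not presuppose quantum theory.

**Broadcasting, the open issue.** Some states that are local in all ordinary Bell tests are broadcast nonlocal [BHC21, BHL+23]. Sekatski and Pauwels [SP25] proved that two receivers per side detect *every* entangled state, provided the competing explanations are restricted to quantum boxes. This suggests that entanglement and broadcast nonlocality might coincide. To our knowledge, no entangled state was known to be broadcast local, even in Example 1.

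**The goal of this paper.** We show that the two notions differ. Let $\mathbb F$ be the swap on $\mathbb C^d\otimes\mathbb C^d$, and consider the Werner states
$$\rho_\tau=\frac{I-\tau\mathbb F}{d^2-\tau d},\qquad 0\le\tau\le1 .$$
For $\tau>1/d$ we have $\operatorname{tr}(\rho_\tau\mathbb F)<0$, so $\rho_\tau$ is entangled. Write $\sigma_{ab|xy}$ for the unnormalized state left to Charlie in Example 1.

**Theorem 2 (Classical replacement).** *There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and*
$$0\le\tau\le\frac1d\Big(1+\frac{c}{(\log\log d)^2}\Big).$$
*Take $\rho=\rho_\tau$. For every channel $\mathcal E$ and all finite families of measurements of Alice and Bob, there are no-signalling boxes $p(ab|xy,\Pi)$, measurable in $\Pi$, such that*
$$\sigma_{ab|xy}=\mathbb E\big[\,p(ab|xy,\Pi)\,\Pi\,\big],$$
*where $\Pi$ is a Haar-random pure state on $\mathbb C^d$.*

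So the source may simply send a classical description of $\Pi$ to both sides. In particular, the quantum assumption in the four-party theorem of [SP25] cannot be weakened to no-signalling.

**Contributions and challenges.** The receivers may have any dimension and any number of settings, and the range of $\tau$ must depend on neither. We argue by duality. A violated inequality produces functions of the hidden variable that are sharply concentrated, yet obey linear identities modulo quadratic forms. Two tools show that no channel can support such functions.

- In Section 3 we recover the quadratic part of a function, up to a small error, from a local test that vanishes on quadratic forms. The recovery is nonlinear and carries a small factor $1/\log N$.
- In Section 4 we split the action of an observable on the channel's input into an Alice part, a Bob part and a small remainder. The splitting is Lipschitz, uniformly in the dimensions of the receivers.

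Section 5 combines them to prove Theorem 2. It then shows that locality survives preprocessing of the state and small perturbations.

### Motivational example: why the linear model fails

Let $M$ be the effect on the input of $\mathcal E$ that corresponds to $(a,b|x,y)$. The response
$$p(\Pi)=\frac{(1+\tau)\operatorname{tr}M-\tau(d+1)\operatorname{tr}(M\Pi)}{d-\tau}$$
reproduces $\sigma_{ab|xy}$ and does not signal. For $\tau>1/d$, however, it is negative when $M$ is nearly proportional to $\Pi$. With one receiver, these rare negative values can be repaired one measurement at a time. With two, a repair for the pair $(x,y)$ changes Alice's marginal. This forces repairs for every pair $(x,y')$, which in turn affect Bob's marginals. The difficulty is to control all these repairs at once.

## 2 Preliminaries

Hilbert spaces are finite-dimensional, and inner products are antilinear in the first argument. We write $\|\cdot\|$ for Hilbert and Hilbert–Schmidt norms, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The symbols $\lesssim$ and $O(\cdot)$ hide only absolute constants. Throughout, $d\ge64$ and $\kappa=\log\log d\ge1$.

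### 2.1 Broadcast networks and their quantum factors

A quantum factor maps values of classical variables to positive operators [DEF26]. In Example 1, consider the sub-network made of the source, the channel and the two measurements. It denotes the quantum factor $e\mapsto\sigma_e$, where $e=(a,b|x,y)$ and
$$\sigma_e=\operatorname{tr}_1[(M_e\otimes I)\rho],\qquad M_e=\mathcal E^*(A_{a|x}\otimes B_{b|y}).$$
Here $(A_{a|x})_a$ and $(B_{b|y})_b$ are POVMs with finitely many outcomes. Put $t_e=\operatorname{tr}M_e$. For Werner states,
$$\sigma_e=\frac{t_eI-\tau M_e}{d^2-\tau d},\qquad \sum_{a,b}\sigma_{ab|xy}=\frac Id. \tag{1}$$

A **no-signalling box** is a conditional distribution $p(ab|xy)$ whose $a$-marginal does not depend on $y$ and whose $b$-marginal does not depend on $x$.

**Definition 3 (cf. [BHL+23]).** A state is **broadcast unsteerable for two receivers** if each of the factors $\sigma$ above is a mixture of factors $e\mapsto p(e)\,\omega$, with $p$ a no-signalling box and $\omega$ a state.

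### 2.2 Gaussian vectors

Let $\lambda\in\mathbb C^d$ be a standard complex Gaussian vector, so that $\mathbb E\lambda\lambda^\dagger=I$. Put
$$\Pi=\lambda\lambda^\dagger/\|\lambda\|^2,\qquad G=\lambda\lambda^\dagger-I .$$
The state $\Pi$ is Haar-distributed and independent of $\|\lambda\|$. For $M\ge0$,
$$\mathbb E(\operatorname{tr}M\Pi)^2=\frac{(\operatorname{tr}M)^2+\operatorname{tr}M^2}{d(d+1)}\le\frac{2(\operatorname{tr}M)^2}{d^2}. \tag{2}$$

A sum $\sum_F$ always runs over a fixed orthonormal basis of the Hermitian $d\times d$ matrices. We have $\sum_FF^2=dI$, and the random variables $\operatorname{tr}(FG)$ are centred and orthonormal.

**Homogeneous functions.** Let $\mathcal F$ be the space of real functions $f(\lambda)=\|\lambda\|^2\bar f(\Pi)$ with $\bar f$ bounded and Borel. Let $\mathcal Q\subset\mathcal F$ consist of the forms $\lambda^\dagger w\lambda$ with $w$ Hermitian. Define
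$$[f]=\min_{h\in\mathcal Q}\|f-h\|_1,\qquad Pf=\mathbb E[fG].$$
Then $P(\lambda^\dagger w\lambda)=w$ and $\|Pf\|\le\|f\|_2$. Since $\mathbb E\|\lambda\|^4=(d+1)\mathbb E\|\lambda\|^2$, every $f\in\mathcal F$ satisfies
$$Pf=\mathbb E\big[f\,((d+1)\Pi-I)\big],\qquad \operatorname{tr}Pf=\mathbb Ef,\qquad \mathbb E\big[|f|\,\|G\|\big]\le3d\|f\|_1. \tag{3}$$

**Hypercontractivity.** The noise operator $U_r$ averages a function over an $r$-correlated copy of its argument. It multiplies the Wiener chaos of degree $j$ by $r^j$. Nelson's theorem says that $U_r:L^p\to L^q$ is a contraction when $1<p\le q$ and $r^2\le(p-1)/(q-1)$ [Nel73; Jan97, Ch. 5]. We use two standard consequences.

- **(H1)** If $h$ is a polynomial of degree at most two in the real coordinates of $\lambda$, then $\|h\|_q\le(q-1)\|h\|_2$ for $q\ge2$, and $\|h\|_2\le9\|h\|_1$. By Minkowski's inequality, the first bound also holds for Hilbert-valued $h$.
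- **(H2)** If $z,z'$ are $r$-correlated standard Gaussian vectors with $|r|\le3/4$, then $\big\|\sqrt{|f(z)f(z')|}\big\|_{8/7}\le\|f\|_1$.

For (H2), Nelson's theorem and Hölder's inequality give $\mathbb E\,u(z)u(z')\le\|u\|_{7/4}^2$. Take $u=|f|^{4/7}$.

## 3 Local Tests for Quadratic Forms

Let $\mu_1,\dots,\mu_N$ be independent copies of $\lambda$, and put $\lambda_j^\pm=(\lambda\pm\mu_j)/\sqrt2$.

**Definition 4 (Test).** For a function $f$, let $D_Nf$ be the random variable
$$D_Nf=f(\lambda)+\frac1N\sum_{j=1}^N\big(f(\mu_j)-f(\lambda_j^+)-f(\lambda_j^-)\big).$$

By the parallelogram law, $D_N$ vanishes on $\mathcal Q$. Each of the $3N+1$ evaluation points is a standard Gaussian vector, and any two of them have correlation at most $1/\sqrt2$ in absolute value.

If $z$ is such a point, with correlation $r$ to $\lambda$, then $\mathbb E[G\mid z]=r^2(zz^\dagger-I)$. For any $f$ of polynomial growth, this gives
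$$\mathbb E[G\,D_Nf]=Pf-\tfrac12Pf-\tfrac12Pf=0. \tag{4}$$
It also gives $\mathbb E[\|\lambda\|^2\mid z]=r^2\|z\|^2+(1-r^2)d$. Since $\|G\|_{\rm op}\le\|\lambda\|^2+1$, we obtain
$$\mathbb E\big[\|G\|_{\rm op}|D_Nf|\big]\le4(d+2)\|f\|_1\qquad(f\in\mathcal F). \tag{5}$$

### 3.1 Soundness of the test

**Proposition 5.** *For $f\in\mathcal F$, we have $[f]\lesssim\mathbb E|D_1f|\le4[f]$.*

*Proof.* The upper bound is immediate. For the lower bound, subtract an element of $\mathcal Q$ and rescale, so that $\|f\|_1=[f]=1$. Put $\eta=\mathbb E|D_1f|$. We may assume $\eta\le1$.

With $z_1,z_2,z_3$ the three other evaluation points,
$$|f(\lambda)|\le|D_1f|+\min\Big(|f(\lambda)|,\sum_k|f(z_k)|\Big)\le|D_1f|+\sum_k\sqrt{|f(\lambda)f(z_k)|}.$$
Condition on $\lambda$ and use (H2). This gives $|f|\le u+u'$ with $u,u'\ge0$, $\|u\|_1=\eta$ and $\|u'\|_{8/7}\le3$. Hence $f_1=\operatorname{sgn}(f)\min(|f|,u')$ satisfies $\|f-f_1\|_1\le\eta$ and $\|f_1\|_{8/7}\le3$.

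Let $U=U_{1/\sqrt2}$ and $f_0=f_1-\mathbb Ef_1$. Then $(1-2U)f_0=\mathbb E[D_1f_1\mid\lambda]$ has $L^1$ norm at most $5\eta$. Put $f_2=(2U)^5f_0$. Telescoping gives the first bound below, and Nelson's theorem gives the last because $2^{-5}\le1/21$:
$$\|f_2-f_0\|_1\lesssim\eta,\qquad\|(1-2U)f_2\|_1\lesssim\eta,\qquad\|f_2\|_4\lesssim1 .$$
Interpolating between $L^1$ and $L^4$, we get $\|(1-2U)f_2\|_2\lesssim\eta^{1/3}$. On the chaos of degree $j$, the operator $1-2U$ has eigenvalue $1-2^{1-j/2}$. Its modulus exceeds $1/4$ unless $j=2$. So some polynomial $h$ of degree at most two satisfies $\|f-h\|_1\lesssim\eta^{1/3}$.

Finally, the map $h\mapsto(\|\lambda\|^2/d)\,\mathbb E[h\mid\Pi]$ contracts $L^1$, fixes $f$, and sends polynomials of degree at most two into $\mathcal Q$. Hence $1=[f]\lesssim\eta^{1/3}$. ∎

### 3.2 Nonlinear decoding

Let $\varphi(s)=s\log|s|$, with $\varphi(0)=0$. Its failure to be additive is measured by
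$$\Delta(s,s')=\varphi(s)-\varphi(s')-\varphi(s-s').$$

**Lemma 6.** *We have $\Delta(s,s')=0$ if $ss'=0$. There are four fixed functions $k_{\pm\pm}\in L^1(\mathbb R)$ such that otherwise*
$$\Delta(s,s')=\int|s|^{1/2+iu}\,|s'|^{1/2-iu}\,k_{\operatorname{sgn}s,\operatorname{sgn}s'}(u)\,du .$$
*Consequently, for all real numbers $s_j$,*
$$\Big|\varphi\Big(\sum_js_j\Big)-\sum_j\varphi(s_j)\Big|\lesssim\sum_{j<k}\sqrt{|s_js_k|}.$$

*Proof.* The function $\Delta$ is positively homogeneous of degree one. So $\Delta(s,s')=\sqrt{|ss'|}\,K(\log|s/s'|)$, where $K(v)=\Delta(\pm e^{v/2},\pm e^{-v/2})$ with the signs of $s$ and $s'$.

The function $K$ is continuous, and smooth away from $0$. Near $0$ its derivative is $O(\log(1/|v|))$. At infinity both $K$ and $K'$ are $O(|v|e^{-|v|/2})$. Thus $K,K'\in L^2$, so the Fourier transform of $K$ is integrable. Fourier inversion gives the formula.

In particular $|\Delta(s,s')|\lesssim\sqrt{|ss'|}$. The last claim follows by adding one term at a time. ∎

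**Definition 7 (Decoder).** For $N\ge2$ and $f\in\mathcal F$, let $\Omega f$ be the Hermitian matrix
$$\Omega f=\frac1{\log N}\,\mathbb E\big[G\,\varphi(D_Nf)\big].$$

The matrix $\Omega f$ depends only on $f$ modulo $\mathcal Q$. For a concentrated $f$, the norm of $Pf$ can be of order $d\|f\|_1$. The next result shows that $\Omega$ then recovers $Pf$ accurately, provided $N\ll d$.

**Proposition 8.**

1. *For $f\in\mathcal F$, we have $\|\Omega f-Pf\|\lesssim N\|f\|_1$.*
2. *If finitely many $f_y\in\mathcal F$ sum to zero, then $\big\|\sum_y\Omega f_y\big\|\lesssim N\sum_y[f_y]$.*

*Proof.* Let $s_0,\dots,s_{3N}$ be the summands of $D_Nf$, with their coefficients $1$ and $\pm1/N$. Then
$$\sum_j\varphi(s_j)=D_N(\varphi\circ f)-(\log N)\big(D_Nf-f(\lambda)\big).$$
By (4), $\mathbb E[G\sum_j\varphi(s_j)]=(\log N)Pf$.

The remainder $R=\varphi(D_Nf)-\sum_j\varphi(s_j)$ has $\|R\|_{8/7}\lesssim N\|f\|_1$, by Lemma 6 and (H2). For Hermitian $F$ of norm one, (H1) gives
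$$|\mathbb E[R\operatorname{tr}(FG)]|\le\|R\|_{8/7}\|\operatorname{tr}(FG)\|_8\le7\|R\|_{8/7}.$$
This proves item 1.

For item 2, choose $r_y\in f_y+\mathcal Q$ with $\|r_y\|_1=[f_y]$. Then $h=\sum_yr_y$ lies in $\mathcal Q$, so $\|Ph\|\le\|h\|_2\le9\sum_y[f_y]$. Now write $\sum_y\Omega f_y=Ph+\sum_y(\Omega r_y-Pr_y)$ and apply item 1. ∎

## 4 Broadcast Tensors

Let $\mathcal H_0=\mathbb C^d$ and $\mathcal H_1=\mathcal H_2=\mathbb C^n$. A **broadcast tensor** is a vector $X\in\mathcal H_0\otimes\mathcal H_1\otimes\mathcal H_2$. We view it as a tuple of $n\times n$ matrices $X_1,\dots,X_d$, on which $A\otimes B$ acts by $X_i\mapsto AX_iB^T$. Matrices of size $d\times d$ act on $\mathcal H_0$. No constant below depends on $n$.

Call $X$ **regular** if both
$$\omega_1=\sum_iX_iX_i^\dagger,\qquad\omega_2=\sum_iX_i^\dagger X_i$$
are invertible. Regular tensors are dense, and local unitaries preserve regularity.

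### 4.1 Splitting an observable

For regular $X$, let $Z_i$ be the unique solution of
$$\omega_1Z_i+Z_i\omega_2=X_i. \tag{6}$$
Define operators $J_1,J_2$ by
$$(J_1Y)_i=Z_i\sum_jX_j^\dagger Y_j,\qquad(J_2Y)_i=\Big(\sum_jY_jX_j^\dagger\Big)Z_i .$$
The operator $J_k$ acts only on $\mathcal H_0\otimes\mathcal H_k$, and (6) says that $J_1X+J_2X=X$.

**Definition 9 (Splitting).** For Hermitian $F$ on $\mathcal H_0$, put
$$\zeta^k_F=FJ_k-J_k^\dagger F,\qquad\xi_F=J_1^\dagger FX+J_2^\dagger FX .$$

These are real-linear in $F$. The operator $\zeta_F^k$ is skew-Hermitian and acts on $\mathcal H_0\otimes\mathcal H_k$. Moreover,
$$FX=\zeta^1_FX+\zeta^2_FX+\xi_F. \tag{7}$$
We also need Alice's side of the tensor. Let $\Gamma=\operatorname{tr}_{\mathcal H_2}|X\rangle\langle X|$ and $S=\Gamma^{1/2}$, both operators on $\mathcal H_0\otimes\mathcal H_1$.

**Proposition 10.** *On regular tensors:*

1. *$\|\zeta^k_F\|_{\rm op}\lesssim\kappa\|F\|_{\rm op}$, and $\sum_F\|\xi_F\|^2\le\|X\|^2$.*
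2. *The map $X\mapsto(\xi_F)_F$ is $O(\kappa)$-Lipschitz.*
3. *The map $X\mapsto S$ is $\sqrt2$-Lipschitz, and $X\mapsto(\zeta_F^1S)_F$ is $O(\kappa\sqrt d)$-Lipschitz.*

*Families indexed by the basis elements $F$ carry the $\ell^2$ norm.*

The proof is in Appendix A. Since $\sum_F\|FX\|^2=d\|X\|^2$, the remainder in (7) is on average smaller than $FX$ by a factor $\sqrt d$. This is the form of no-cloning that we use.

### 4.2 Energy bounds

Fix a regular $X$ and projective measurements $(A_a)$ on $\mathcal H_1$ and $(B_b)$ on $\mathcal H_2$. Given real numbers $\alpha_a,\beta_b$, put
$$\alpha=\sum_a\alpha_aA_a,\qquad\beta=\sum_b\beta_bB_b,\qquad\delta=\alpha\otimes I-I\otimes\beta .$$
The **energy** of $X$ is
$$\mathsf E=\langle X,|\delta|X\rangle=\sum_{a,b}|\alpha_a-\beta_b|\,\|(A_a\otimes B_b)X\|^2 .$$

**Lemma 11.** *We have*
$$\sum_{a,b}|\alpha_a-\beta_b|\sum_F\|(A_a\otimes B_b)\xi_F\|^2\lesssim\kappa^2\,\mathsf E, \tag{8}$$
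$$\sum_{a,a'}|\alpha_a-\alpha_{a'}|\,\|A_aSA_{a'}\|^2\lesssim\mathsf E, \tag{9}$$
$$\sum_{a,a'}|\alpha_a-\alpha_{a'}|\sum_F\|A_a\zeta_F^1SA_{a'}\|^2\lesssim d\kappa^2\,\mathsf E. \tag{10}$$
*The same bounds hold for $\alpha_a,\beta_b\in\mathcal F$, with $[\cdot]$ in place of $|\cdot|$ in all the sums, including the one that defines $\mathsf E$.*

*Proof.* Our constructions commute with local unitaries. Replacing $X$ by $e^{iu\delta}X$ therefore replaces $\xi_F$ by $e^{iu\delta}\xi_F$, and conjugates $S$ and $\zeta^1_FS$ by $e^{iu\alpha}$.

Square the Lipschitz bounds of Proposition 10 for the pair $X$, $e^{iu\delta}X$, and integrate against $du/u^2$. Since $\int|e^{ius}-1|^2u^{-2}du=2\pi|s|$, this gives (8)–(10).

For functions, apply the scalar bounds to the numbers $D_1\alpha_a$ and $D_1\beta_b$. Then take expectations and use Proposition 5. ∎

### 4.3 Eliminating Bob's measurement

The next lemma rewrites a term involving both receivers in terms of Alice's outcomes alone.

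**Lemma 12 (Transfer).** *Let $\alpha_a,\beta_b$ be real, and let $\zeta$ be skew-Hermitian on $\mathcal H_0\otimes\mathcal H_1$. Then*
$$\operatorname{Re}\langle\varphi(\delta)X,\zeta X\rangle=\sum_{a,a'}\varphi(\alpha_a-\alpha_{a'})\operatorname{Re}\langle A_aSA_{a'},\zeta S\rangle+O(\|\zeta\|_{\rm op}\mathsf E).$$

*Proof.* Put $X_{ab}=(A_a\otimes B_b)X$. As $\zeta$ is skew-Hermitian and commutes with each $B_b$,
$$2\operatorname{Re}\langle\varphi(\delta)X,\zeta X\rangle=\sum_{a,a',b}\big(\varphi(\alpha_a-\beta_b)-\varphi(\alpha_{a'}-\beta_b)\big)\langle X_{ab},\zeta X_{a'b}\rangle .$$
The bracket equals $\varphi(\alpha_a-\alpha_{a'})+\Delta(\alpha_a-\beta_b,\alpha_{a'}-\beta_b)$. The first part contributes
$$\Theta=\sum_{a,a'}\varphi(\alpha_a-\alpha_{a'})\operatorname{tr}(\Gamma A_a\zeta A_{a'}).$$
Put $\chi_{\pm,u}(s)=|s|^{1/2-iu}\mathbf 1[\pm s>0]$. By Lemma 6, the second part contributes
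$$\sum_{j,j'\in\{+,-\}}\int k_{jj'}(u)\,\langle\chi_{j,u}(\delta)X,\ \zeta\,\chi_{j',u}(\delta)X\rangle\,du .$$
This is $O(\|\zeta\|_{\rm op}\mathsf E)$, because $\|\chi_{j,u}(\delta)X\|^2\le\mathsf E$.

Now repeat the computation for the Hilbert–Schmidt vector $S$. Here $A_a$ and $\zeta$ act by left multiplication. Right multiplication by $A_b$ takes the place of $B_b$, with label $\alpha_b$. Since $SS^\dagger=\Gamma$, the main term is again $\Theta$. The error is again $O(\|\zeta\|_{\rm op}\mathsf E)$, by (9). Subtract the two identities. ∎

## 5 A Classical Source for Werner States

Fix finite sets of settings and outcomes. Let $\mathcal K$ be the set of factors $(\mathbb E[p(e|\Pi)\Pi])_e$, where $p$ ranges over the measurable maps into no-signalling boxes. It is convex. It is also compact, by weak-* compactness of the set of these maps. Theorem 2 says that the factor (1) lies in $\mathcal K$.

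**From channels to tensors.** Dilate $\mathcal E$ to an isometry, and give its environment to Alice. Dilate the POVMs to projective measurements, and pad both receivers to a common dimension $n$. Call the resulting isometry $V$, and put $X=\sum_i|i\rangle\otimes\overline{V|i\rangle}$. After conjugating the projectors too, we have
$$E_e:=A_{a|x}\otimes B_{b|y},\qquad X_e:=E_eX,\qquad M_e=\operatorname{tr}_{\mathcal H_1\mathcal H_2}|X_e\rangle\langle X_e|,\qquad t_e=\|X_e\|^2 .$$
The marginal of $X$ on $\mathcal H_0$ is $I$. Hence $\|X\|^2=d$, and $\|\Pi X\|=1$ for every $\Pi$.

Since $\mathcal K$ is closed, it suffices to treat regular $X$. Indeed, we can perturb $X$ to a regular tensor and then restore its marginal by an invertible operator on $\mathcal H_0$ close to $I$. This second step preserves regularity.

### 5.1 Certificates

**Definition 13 (Certificate).** A **certificate** consists of functions $g_e,\alpha_{xya},\beta_{xyb},m\in\mathcal F$ such that, for some fixed setting $x_0$,
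$$g_e\ge0,\qquad g_e\equiv v_e:=\alpha_{xya}-\beta_{xyb}\pmod{\mathcal Q},$$
$$\sum_y\alpha_{xya}=-m\,\mathbf 1[x=x_0],\qquad\sum_x\beta_{xyb}=0 .$$
Its **mass**, **misalignment** and **score** are
$$C=\sum_et_e\|g_e\|_1,\qquad\Lambda=\sum_e\mathbb E\big[g_e\|(I-\Pi)X_e\|^2\big],\qquad T=\sum_e\operatorname{tr}(M_e\,Pg_e).$$

The definition and (3) give
$$\sum_ev_eE_e=-m\,I,\qquad T=dC-(d+1)\Lambda. \tag{11}$$

**Lemma 14.** *If the factor (1) is not in $\mathcal K$, then some certificate has $\tau T>C$.*

*Proof.* Separate $\sigma$ from $\mathcal K$. This gives Hermitian matrices $w_e$ with
$$\sum_e\operatorname{tr}(w_e\sigma_e)<\frac{\mathbb Em}{d},\qquad\text{where}\quad m(\lambda)=\min_p\sum_ep(e)\,\lambda^\dagger w_e\lambda$$
and the minimum is over no-signalling boxes.

Fix settings $x_0,y_0$. For each $\lambda$, the vector
$$\big(\lambda^\dagger w_e\lambda-m(\lambda)\mathbf 1[x=x_0,\,y=y_0]\big)_e$$
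is nonnegative on the cone of unnormalized no-signalling boxes. By Farkas' lemma, it is a nonnegative vector plus a linear combination of the no-signalling equations. Absorbing $m$ into $\alpha_{x_0y_0a}$, we get $\lambda^\dagger w_e\lambda=g_e(\lambda)-v_e(\lambda)$, with the sign and sum conditions of Definition 13.

The functions can be chosen in $\mathcal F$. Indeed, the dual cone is finitely generated, so it is a finite union of cones on linearly independent generators. Use the first of these that contains the vector. The coefficients are then Borel, positively homogeneous and linearly bounded in the vector.

Applying $P$ gives $w_e=Pg_e-Pv_e$. The factor $\sigma$ does not signal, so (1) and (3) give
$$\sum_e\operatorname{tr}(\sigma_ePv_e)=-\operatorname{tr}(Pm)/d=-\mathbb Em/d .$$
Therefore $\sum_e\operatorname{tr}(\sigma_ePg_e)<0$. By (1) and (3) again, this says $C-\tau T<0$. ∎

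### 5.2 Bounding the score

The trivial bound $T\le dC$ covers exactly the range $\tau\le1/d$. The following estimate shows that it is never close to tight.

**Proposition 15.** *For every certificate and every $N\ge2$,*
$$T\lesssim\kappa\Big(\frac d{\log N}+N\sqrt d\Big)C+\kappa d\sqrt{C\Lambda}.$$

*Proof.* We have $\|M_e\|\le t_e$ and $\Omega g_e=\Omega v_e$. So Proposition 8 and (7) give
$$T=T_1+T_2+T_0+O(NC),$$
where
$$T_k=\sum_e\operatorname{Re}\langle X_e,\zeta^k_{\Omega v_e}X\rangle\quad(k=1,2),\qquad T_0=\sum_e\operatorname{Re}\langle X_e,\xi_{\Omega v_e}\rangle .$$
We will apply Lemma 11 to each pair $(x,y)$ and add the results. The total energy is $\sum_e[v_e]t_e\le C$.

**Step 1: the receivers' terms.** Put $\delta_{xy}=\sum_{a,b}(D_Nv_e)E_e$. By the definition of $\Omega$,
$$T_1=\frac1{\log N}\sum_{x,y}\mathbb E\operatorname{Re}\langle\varphi(\delta_{xy})X,\zeta_G^1X\rangle .$$
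Apply Lemma 12 inside the expectation, with labels $D_N\alpha_{xya}$ and $D_N\beta_{xyb}$. Since $D_Nv_e=D_Ng_e$, Proposition 10 and (5) bound the total error by a constant times
$$\frac\kappa{\log N}\sum_et_e\,\mathbb E\big[\|G\|_{\rm op}|D_Ng_e|\big]\lesssim\frac{\kappa dC}{\log N}.$$

The main term is
$$\sum_{x,a,a'}\operatorname{Re}\big\langle A_{a|x}SA_{a'|x},\ \zeta^1_{L_{xaa'}}S\big\rangle,\qquad L_{xaa'}=\sum_y\Omega(\alpha_{xya}-\alpha_{xya'}).$$
The functions $\alpha_{xya}-\alpha_{xya'}$ sum to zero over $y$. So Proposition 8 gives
$$\|L_{xaa'}\|\lesssim N\sum_y[\alpha_{xya}-\alpha_{xya'}].$$
Expand $L_{xaa'}$ in the orthonormal basis. The main term is then at most a constant times
$$N\sum_{x,y,a,a'}[\alpha_{xya}-\alpha_{xya'}]\ \|A_{a|x}SA_{a'|x}\|\Big(\sum_F\|A_{a|x}\zeta^1_FSA_{a'|x}\|^2\Big)^{1/2}.$$
By Cauchy–Schwarz, (9) and (10), this is $O(N\kappa\sqrt d\,C)$.

Transposing every $X_i$ exchanges the two receivers, and the functions $\beta_{xyb}-\beta_{xyb'}$ sum to zero over $x$. So the same argument applies to $T_2$, and
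$$|T_1|+|T_2|\lesssim\kappa\Big(\frac d{\log N}+N\sqrt d\Big)C. \tag{12}$$

**Step 2: better representatives.** We choose $\tilde g_e\in g_e+\mathcal Q$ with
$$\|\tilde g_e\|_1\le\min(\|g_e\|_1,\,4[v_e]),\qquad\sum_e\mathbb E\big[|\tilde g_e|\,\|(I-\Pi)X_e\|^2\big]\le\Lambda. \tag{13}$$
Write $\gamma=\|g_e\|_1$. If $[g_e]\ge\gamma/4$, keep $\tilde g_e=g_e$.

Otherwise, write $g_e=\tilde g_e+h$ with $h\in\mathcal Q$ and $\|\tilde g_e\|_1=[g_e]<\gamma/4$. Then $\|h\|_1\le5\gamma/4$. By (H1) and (2), and since $d\ge64$,
$$\mathbb E\big[g_e\|\Pi X_e\|^2\big]\le\frac{\gamma t_e}4+\frac{16\gamma t_e}d\le\frac{\gamma t_e}2 .$$
So $e$ contributes at least $\gamma t_e/2$ to $\Lambda$, and at most $\gamma t_e/4$ to the sum in (13). This proves (13).

Put $\nu_e^2=\sum_F\|E_e\xi_F\|^2$, so that $\|E_e\xi_F\|\le\|F\|\nu_e$ for every Hermitian $F$. By (8), (13) and Cauchy–Schwarz,
$$\sum_e\|\tilde g_e\|_1\nu_e^2\lesssim\kappa^2C,\qquad\sum_e\|\tilde g_e\|_1\sqrt{t_e}\,\nu_e\lesssim\kappa C. \tag{14}$$

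In $T_0$, replace $\Omega v_e=\Omega\tilde g_e$ by $P\tilde g_e$. By Proposition 8 and (14), this costs $O(N\kappa C)$. Writing $\psi_e=\operatorname{Re}\langle\Pi X_e,\xi_G\rangle$, we obtain
$$T_0=\sum_e\mathbb E\big[\tilde g_e\operatorname{Re}\langle(I-\Pi)X_e,\xi_G\rangle\big]+\sum_e\mathbb E[\tilde g_e\psi_e]+O(N\kappa C). \tag{15}$$

**Step 3: the misaligned part.** The function $|\tilde g_e|\,\|(I-\Pi)X_e\|$ belongs to $\mathcal F$. By (3), Cauchy–Schwarz, (13) and (14), the first sum in (15) is at most
$$3d\sum_e\nu_e\,\mathbb E\big[|\tilde g_e|\,\|(I-\Pi)X_e\|\big]\lesssim\kappa d\sqrt{C\Lambda}. \tag{16}$$

**Step 4: the aligned part.** Let $\mathcal P$ be the orthogonal projection of $L^2$ onto $\mathbb R1+\mathcal Q$. For $u\in L^2$ we can write $\mathcal Pu=u_0+\operatorname{tr}(wG)$ with $u_0^2+\|w\|^2\le\|u\|_2^2$. So (3) gives
$$|\mathbb E[f\,\mathcal Pu]|\lesssim d\,\|f\|_1\|u\|_2\qquad(f\in\mathcal F). \tag{17}$$

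We have $\mathbb E\|E_e\xi_G\|^2=\nu_e^2$. Hölder's inequality, (2) and (H1) then give
$$\|\psi_e\|_2\le\big(\mathbb E\|\Pi X_e\|^4\big)^{1/4}\big(\mathbb E\|E_e\xi_G\|^4\big)^{1/4}\lesssim\sqrt{t_e/d}\ \nu_e .$$
With (17) and (14), this yields
$$\sum_e|\mathbb E[\tilde g_e\,\mathcal P\psi_e]|\lesssim\kappa\sqrt d\,C. \tag{18}$$

The rest of $\psi_e$ is handled by the first identity in (11). Put
$$\psi=\operatorname{Re}\langle\Pi X,\xi_G\rangle,\qquad\tilde m=-\frac1d\sum_et_e\tilde g_e .$$
Evaluating that identity in $X$ gives $\sum_et_ev_e=-dm$. Hence $\tilde m\equiv m\pmod{\mathcal Q}$, and $\|\tilde m\|_1\le C/d$. The operator $1-\mathcal P$ is self-adjoint and vanishes on $\mathcal Q$, so
$$\sum_e\mathbb E[\tilde g_e(1-\mathcal P)\psi_e]=\mathbb E\operatorname{Re}\Big\langle\Pi\sum_e\big((1-\mathcal P)v_e\big)E_eX,\ \xi_G\Big\rangle=-\mathbb E[\tilde m\,(1-\mathcal P)\psi].$$

Since $\|\Pi X\|=1$ and $\sum_F\|\xi_F\|^2\le d$, we have $|\psi|\le\sqrt d\,\|G\|$ and $\|\psi\|_2\le\sqrt d$. By (3) and (17), the last expression is $O(\sqrt d\,C)$.

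Together with (15), (16) and (18), this gives
$$T_0\lesssim\kappa(N+\sqrt d)C+\kappa d\sqrt{C\Lambda}.$$
Adding (12) completes the proof. ∎

*Proof of Theorem 2.* Let $K\ge1$ be the constant in Proposition 15. Put $c=(4K)^{-2}$ and $\varepsilon=c/\kappa^2\le1$. Suppose that $\tau\le(1+\varepsilon)/d$ and $\sigma\notin\mathcal K$.

Lemma 14 gives a certificate with $\tau T>C\ge0$. Hence $T>dC/(1+\varepsilon)$. By (11), it follows that $C>0$ and $\Lambda<\varepsilon C$.

Apply Proposition 15 with $N=\lceil d^{1/4}\rceil$, and divide by $dC$:
$$\frac12<K\Big(\frac{4\kappa}{\log d}+\frac{2\kappa}{d^{1/4}}\Big)+\frac14 .$$
Since $\kappa=\log\log d$, this is false for all $d$ beyond an absolute constant $d_0$. ∎

### 5.3 Compositionality and stability

From now on, $d$ and $\tau$ are as in Theorem 2. That theorem is an equality of quantum factors, so it survives composition with anything on Charlie's side.

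**Corollary 16 (Broadcast locality).** *Broadcast the first half of $\rho_\tau$ to two receivers, by a channel that may depend on a classical input $z$. Feed the second half into any quantum Bayesian network with inputs $\mathbf u$ and outcomes $\mathbf o$. Then*
$$\Pr(a,b,\mathbf o\mid x,y,z,\mathbf u)=\mathbb E\big[\,p(ab|xy,z,\Pi)\;q(\mathbf o|\mathbf u,\Pi)\,\big],$$
*where each $p(\cdot\,|\,\cdot,z,\Pi)$ is a no-signalling box, and $q$ is the behaviour of the second network on the input state $\Pi$.*

*Proof.* Apply Theorem 2 for each $z$. The law of $\Pi$ is the same each time. The second network acts on its input as a POVM $(N_{\mathbf o|\mathbf u})_{\mathbf o}$, so we take $q=\operatorname{tr}(N_{\mathbf o|\mathbf u}\Pi)$. ∎

This covers both the three-party and the four-party scenarios of [BHC21]. For $\tau>1/d$, it applies to the correlations that [SP25] builds from $\rho_\tau$. Those correlations require an entangled source within quantum theory, yet a classical source suffices for them once no-signalling boxes are allowed.

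**Corollary 17 (Stability).**

1. *Every state obtained from one copy of $\rho_\tau$ by local operations, classical communication and postselection is broadcast unsteerable for two receivers.*
2. *For $d\ge d_0$, a nonempty open set of entangled states on $\mathbb C^d\otimes\mathbb C^d$ is broadcast unsteerable for two receivers.*

*Proof.* A state as in item 1 is proportional to a finite sum $\sum_j(K_j\otimes L_j)\rho_\tau(K_j\otimes L_j)^\dagger$, and we may take each $K_j$ to be a contraction. Fix $j$. Consider the channel that applies the filter $K_j$ and runs $\mathcal E$ on success. On failure it makes both receivers output a new symbol $\bot$.

Apply Theorem 2 to this channel. Outcomes with exactly one $\bot$ have probability zero for almost every $\Pi$. So the restriction of each box to successful outcomes is an unnormalized no-signalling box. Now replace $\Pi$ by $L_j\Pi L_j^\dagger$, sum over $j$ and normalize.

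For item 2, the states of Definition 3 form a convex set. It contains all separable states, hence a neighbourhood of $I/d^2$ [ZHSL98]. Let $\tau_*$ be the upper bound in Theorem 2. For $1/d<\tau<\tau_*$, the state $\rho_\tau$ is a proper mixture of $\rho_{\tau_*}$ and $I/d^2$, so it is an interior point. Entanglement is also an open condition. ∎

## 6 Conclusion and Related Work

The gap between entanglement and nonlocality persists when the source is followed by a hidden node with two receivers. Whether it closes in this causal structure depends on what is assumed of the devices.

| Competing explanation, two receivers per side | Is every entangled source detected? |
|---|---|
| Classical source, quantum devices | Yes [SP25] |
| Classical source, no-signalling devices | No (Theorem 2) |

The result has definite limits. The boxes come from a separation argument and are not given by a formula. We have not estimated $d_0$, and this proof would make it very large, so the two-qubit case is not settled. We also need one side to have only two receivers. With three, the no-signalling equations involve joint outcomes of pairs of receivers, and certificates no longer have the form of Definition 13.

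**Related work.** Generalized Bayesian networks, whose hidden nodes may be classical, quantum or post-quantum, are due to Henson, Lal and Pusey [HLP14]. We took the description of sub-networks by quantum factors from [DEF26]. Centeno and Wolfe [CW24] study more generally how hidden nodes with parents affect quantum correlations.

The Haar-random hidden state goes back to Werner [Wer89]. Barrett [Bar02] treated general measurements, and Wiseman, Jones and Doherty [WJD07] introduced the steering viewpoint. Hirsch et al. [HQB+16] found entangled states that remain local after filtering. These models have one receiver on each side, and so do not face the marginal constraints treated here.

Previous work on broadcasting establishes violations. The two-qubit Werner state is broadcast nonlocal above visibility $0.559$ [BHC21]. It is broadcast steerable with two receivers above $0.4945$ [BHL+23]. Under the quantum assumption, the threshold was lowered to $0.338$ in [BHL+23], and all entangled states were covered in [SP25]. Theorem 2 is a bound in the opposite direction, valid for all channels and measurements.

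Several analytic ideas are borrowed. The near-additivity of $s\log|s|$ underlies the twisted sums of Ribe [Rib79] and of Kalton and Peck [KP79]. Proposition 5 is in the spirit of Bourgain's use of noise operators in $L^1$ [Bou81]. Expanding a homogeneous kernel in imaginary powers, as in Lemma 6, is a device from the theory of operator Lipschitz functions [PS11].

## References

- [AY81] H. Araki, S. Yamagami. An inequality for Hilbert–Schmidt norm. *Commun. Math. Phys.* 81, 89–96, 1981.
- [Bar02] J. Barrett. Nonsequential positive-operator-valued measurements on entangled mixed states do not always violate a Bell inequality. *Phys. Rev. A* 65, 042302, 2002.
- [BHC21] J. Bowles, F. Hirsch, D. Cavalcanti. Single-copy activation of Bell nonlocality via broadcasting of quantum states. *Quantum* 5, 499, 2021. arXiv:2007.16034.
- [BHL+23] E.-C. Boghiu, F. Hirsch, P.-S. Lin, M. T. Quintino, J. Bowles. Device-independent and semi-device-independent entanglement certification in broadcast Bell scenarios. *SciPost Phys. Core* 6, 028, 2023. arXiv:2111.06358.
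- [Bou81] J. Bourgain. A counterexample to a complementation problem. *Compositio Math.* 43, 133–144, 1981.
- [CW24] D. Centeno, E. Wolfe. Distinguishing quantum causal scenarios with indistinguishable classical analogs: The significance of intermediate latents. arXiv:2412.10238.
- [DEF26] R. Di Guardia, T. Ehrhard, C. Faggian. Quantum Bayesian networks: Compositionality and typing via linear logic. *FSCD 2026*, LIPIcs 378, article 16.
- [HLP14] J. Henson, R. Lal, M. F. Pusey. Theory-independent limits on correlations from generalised Bayesian networks. *New J. Phys.* 16, 113043, 2014.
- [HQB+16] F. Hirsch, M. T. Quintino, J. Bowles, T. Vértesi, N. Brunner. Entanglement without hidden nonlocality. *New J. Phys.* 18, 113019, 2016.
- [Jan97] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
- [KP79] N. J. Kalton, N. T. Peck. Twisted sums of sequence spaces and the three space problem. *Trans. Amer. Math. Soc.* 255, 1–30, 1979.
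- [Nel73] E. Nelson. The free Markoff field. *J. Funct. Anal.* 12, 211–227, 1973.
- [PS11] D. Potapov, F. Sukochev. Operator-Lipschitz functions in Schatten–von Neumann classes. *Acta Math.* 207, 375–389, 2011.
- [Rib79] M. Ribe. Examples for the nonlocally convex three space problem. *Proc. Amer. Math. Soc.* 73, 351–355, 1979.
- [SP25] P. Sekatski, J. Pauwels. All entangled states are nonlocal and self-testable in the broadcast scenario. arXiv:2512.15656.
- [Wer89] R. F. Werner. Quantum states with Einstein–Podolsky–Rosen correlations admitting a hidden-variable model. *Phys. Rev. A* 40, 4277, 1989.
- [WJD07] H. M. Wiseman, S. J. Jones, A. C. Doherty. Steering, entanglement, nonlocality, and the Einstein–Podolsky–Rosen paradox. *Phys. Rev. Lett.* 98, 140402, 2007.
- [ZHSL98] K. Życzkowski, P. Horodecki, A. Sanpera, M. Lewenstein. Volume of the set of separable states. *Phys. Rev. A* 58, 883, 1998.

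## A Proof of Proposition 10

**Notation.** Work in eigenbases of $\omega_1$ and $\omega_2$, with eigenvalues $r_p>0$ and $s_q>0$. For a tuple $Y=(Y_i)$, write $f(r,s)\circ Y$ for the tuple with entries $f(r_p,s_q)(Y_i)_{pq}$. Thus $Z=(r+s)^{-1}\circ X$. Define the column and row norms by
$$\|Y\|_{\rm col}^2=\Big\|\sum_iY_i^\dagger Y_i\Big\|_{\rm op},\qquad\|Y\|_{\rm row}^2=\Big\|\sum_iY_iY_i^\dagger\Big\|_{\rm op}.$$

Suppose that $f(r,s)=\int(r/s)^{iu}k(u)\,du$. Then $(f\circ Y)_i=\int\omega_1^{iu}Y_i\omega_2^{-iu}k(u)\,du$, so $f$ increases both norms by a factor of at most $\|k\|_{L^1}$. For
$$\frac{\sqrt{rs}}{r+s}=\int\frac{(r/s)^{iu}}{2\cosh\pi u}\,du$$
this factor is $1/2$. It remains $1/2$ if $r$ is replaced by $dr$.

The tuple $W=X\omega_2^{-1/2}$ has column norm $1$, and $W'=\omega_1^{-1/2}X$ has row norm $1$. Applying the multiplier above to $W$ and $W'$ gives
$$\sum_iZ_i^\dagger\omega_1Z_i\le\tfrac14I,\qquad\sum_iZ_i\omega_2Z_i^\dagger\le\tfrac14I. \tag{19}$$

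**Item 1.** As a block matrix, $J_1=(Z_i\omega_2^{1/2}W_j^\dagger)_{ij}$. Hence
$$\|J_1\|_{\rm op}\le\Big\|\frac s{r+s}\circ W\Big\|_{\rm col}.$$
Let $\theta(v)=1/(1+e^v)$, $v=\log(r/s)$ and $\ell=\log d$. Split the multiplier as
$$\frac s{r+s}=\big(\theta(v)-\theta(v+\ell)\big)+\frac s{dr+s}.$$

The first part is $-\int_0^\ell\theta'(v+v')\,dv'$, and $\theta'$ is a Schwartz function. So its Fourier transform is bounded by a fixed rapidly decreasing function times $\min(\ell,2/|u|)$. Its $L^1$ norm is therefore $O(1+\log\ell)=O(\kappa)$.

For the second part,
$$\frac s{dr+s}\circ W=\frac1{\sqrt d}\,\frac{\sqrt{drs}}{dr+s}\circ W' .$$
Each $W_i'$ is a contraction, so $\|W'\|_{\rm col}\le\sqrt d$. This part thus has column norm at most $1/2$.

Hence $\|J_1\|_{\rm op}\lesssim\kappa$. By transposition, $\|J_2\|_{\rm op}\lesssim\kappa$ as well. The bound on $\zeta^k_F$ follows.

Now put $\Xi_{kij}=X_kZ_i^\dagger X_j$. Then
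$$(J_1^\dagger FX)_k=\sum_{i,j}F_{ij}\,\Xi_{kij},\qquad(J_2^\dagger FX)_k=\sum_{i,j}F_{ij}\,\Xi_{jik}. \tag{20}$$
Our basis is also an orthonormal basis of all complex $d\times d$ matrices. So each of the two families in (20) is the image of $\Xi$ under a fixed isometry. Moreover,
$$\|\Xi\|^2=\sum_i\operatorname{tr}(\omega_2Z_i^\dagger\omega_1Z_i)=\|\sqrt{rs}\circ Z\|^2\le\tfrac14\|X\|^2 .$$
This gives $\sum_F\|\xi_F\|^2\le\|X\|^2$.

**Item 2.** Regularity is a full-rank condition on matrices that are complex-linear in $X$. So the complex line through two regular tensors contains only finitely many irregular ones. The two tensors can therefore be joined by regular paths whose length is arbitrarily close to their distance, and it suffices to bound derivatives.

Let a dot denote the derivative in a direction $\dot X$ of norm one. Define
$$N_1=\sum_jW_j'\dot X_j^\dagger,\qquad N_2=\sum_j\dot X_j^\dagger W_j,\qquad U_i=N_1Z_i\omega_2^{1/2},\qquad V_i=\omega_1^{1/2}Z_iN_2 .$$
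We have $\|N_1\|,\|N_2\|\le1$, so (19) gives $\|U\|,\|V\|\le1/2$. Differentiating $\omega_1$ and $\omega_2$ yields
$$\dot\omega_1Z=J_2\dot X+\sqrt{r/s}\circ U,\qquad Z\dot\omega_2=J_1\dot X+\sqrt{s/r}\circ V .$$
Differentiating (6) yields $(r+s)\circ\dot Z=\dot X-\dot\omega_1Z-Z\dot\omega_2$. Therefore
$$\sqrt{rs}\circ\dot Z=\frac{\sqrt{rs}}{r+s}\circ(\dot X-J_1\dot X-J_2\dot X)-\frac r{r+s}\circ U-\frac s{r+s}\circ V,$$
and
$$\dot Z\omega_2+Z\dot\omega_2=\frac s{r+s}\circ(\dot X-J_2\dot X)+\frac r{r+s}\circ J_1\dot X+\frac{\sqrt{rs}}{r+s}\circ(V-U).$$
All multipliers on the right are bounded by $1$, so both expressions have Hilbert norm $O(\kappa)$. The second is the derivative of $J_1X=Z\omega_2$. Hence $X\mapsto J_1X$ is $O(\kappa)$-Lipschitz.

The derivative of $\Xi$ has three terms. By (19), the first two satisfy
$$\sum_{k,i,j}\|\dot X_kZ_i^\dagger X_j\|^2\le\tfrac14,\qquad\sum_{k,i,j}\|X_kZ_i^\dagger\dot X_j\|^2\le\tfrac14 .$$
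The third satisfies
$$\sum_{k,i,j}\|X_k\dot Z_i^\dagger X_j\|^2=\|\sqrt{rs}\circ\dot Z\|^2\lesssim\kappa^2 .$$
Thus $\Xi$ is $O(\kappa)$-Lipschitz. By (20), so are both families $(J_k^\dagger FX)_F$ and their sum $(\xi_F)_F$.

**Item 3.** The Araki–Yamagami inequality states that $\|(YY^\dagger)^{1/2}-(Y'Y'^\dagger)^{1/2}\|\le\sqrt2\,\|Y-Y'\|$ for matrices $Y,Y'$ of the same shape [AY81]. Apply it to the block column formed by the $X_i$. This proves the claim for $S$.

Since $\sum_FF^2=dI$, the bound on $J_1$ gives
$$\sum_F\|\zeta_F^1Y\|^2\lesssim d\kappa^2\|Y\|^2 \tag{21}$$
for every vector or Hilbert–Schmidt operator $Y$ on which $\zeta^1_F$ acts. Also, $\zeta_F^1X=FJ_1X-J_1^\dagger FX$. By the proof of item 2, the map $X\mapsto(\zeta^1_FX)_F$ is therefore $O(\kappa\sqrt d)$-Lipschitz.

Write $\zeta_F=\zeta_F^1$, and let primes refer to a second regular tensor $X'$. The vectors $S$ and $X$ have the same marginal $\Gamma$, so $\|(\zeta_F-\zeta_F')S\|=\|(\zeta_F-\zeta_F')X\|$. It follows that
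$$\|\zeta_FS-\zeta'_FS'\|\le\|\zeta_FX-\zeta_F'X'\|+\|\zeta_F'(X-X')\|+\|\zeta_F'(S-S')\| .$$
Take the $\ell^2$ norm over $F$. By (21) and the Lipschitz bounds above, each of the three terms is $O(\kappa\sqrt d\,\|X-X'\|)$. ∎
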